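\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\BQ}{\mathbb Q}\newcommand{\BZ}{\mathbb Z}\newcommand{\BF}{\mathbb F}\newcommand{\BR}{\mathbb R}
\newcommand{\CO}{\mathcal O}\newcommand{\CA}{\mathcal A}\newcommand{\msl}{\mathscr L}\newcommand{\bR}{\mathbf R}
\newcommand{\Gal}{\mathrm{Gal}}\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Tam}{\mathrm{Tam}}\newcommand{\tor}{\mathrm{tor}}\newcommand{\Res}{\mathrm{Res}}
\newcommand{\inv}{\mathrm{inv}}\newcommand{\RG}{\mathrm R\Gamma}\newcommand{\ov}{\overline}
\font\cyr=wncyr10
\newcommand{\Sha}{\hbox{\cyr X}}
\newcommand{\s}{\medskip\noindent}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

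\title{On the $p$-adic Birch and Swinnerton-Dyer Formula for CM Elliptic Curves of Higher Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction and Main Theorems}

Let $E$ be an elliptic curve over $\BQ$ with complex multiplication, of conductor $N$ and Mordell--Weil rank $r$. For a number field $k$, let $\Sha(E/k)$ be the Tate--Shafarevich group and $\Tam(E/k)$ the product of the Tamagawa numbers. When $\Sha(E/k)$ is finite, put
$$\CA(k)=\frac{|\Sha(E/k)|\cdot\Tam(E/k)}{|E(k)_\tor|^2}.$$
Let $p\geq5$ be a good ordinary prime, $\alpha$ the unit root of $x^2-a_px+p$, and $R_p$ the cyclotomic $p$-adic regulator. Let $L_p(X)\in\BZ_p[[X]]$ be the $p$-adic $L$-function, and $c_r$ its coefficient of $X^r$. We assume throughout that
\begin{equation}\tag{H}
a_p\not\equiv1\pmod p,\qquad L_p(X)\notin p\BZ_p[[X]],\qquad c_r\neq0 .
\end{equation}
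When these conditions hold, a finite computation confirms them, and the last two hold as soon as $c_r$ is a unit. They imply that $\Sha(E/\BQ)[p^\infty]$ is finite and $R_p\ne0$. The \emph{$p$-adic BSD quotient} is
$$q_p=\frac{c_r\cdot\log_p(1+p)^r}{(1-\alpha^{-1})^2\,R_p}\in\BQ_p^\times .$$
Mazur, Tate and Teitelbaum \cite{MTT} conjecture that $q_p=\CA(\BQ)$. The main conjecture gives the valuation of $q_p$. We give an algebraic formula for its unit part, up to a root of unity, in every rank $r\geq2$.

The formula uses auxiliary fields. Let $n\geq1$, let $\ell_1,\ell_2\nmid Np$ be distinct primes congruent to $1$ modulo $p^n$, and let $F_i\subset\BQ(\mu_{\ell_i})$ be the subfield of degree $p^n$. Put $F=F_1F_2$ and $G=\Gal(F/\BQ)\cong(\BZ/p^n)^2$, and let $F'$ be the fixed field of $G[p]$. We call $F$ \emph{admissible of level $n$} if
\begin{enumerate}
\item[(A1)] $p\nmid|E(\BF_{\ell_i})|$ for $i=1,2$;
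\item[(A2)] $\ell_1$ splits completely in $F_2$, and $\ell_2$ splits completely in $F_1$;
\item[(A3)] $L(E,\chi,1)\neq0$ for every character $\chi\neq1$ of $G$.
\end{enumerate}
We attach two numbers to each subfield $k$ of such an $F$. The first is
$$b(k)=h(k)\cdot\frac{\Tam(E/k)}{\Tam(E/\BQ)}\cdot\frac{|E(\BQ)_\tor|^2}{|E(k)_\tor|^2},$$
where $h(k)$ is the order of the prime-to-$p$ part of the cokernel of $\Sha(E/\BQ)\to\Sha(E/k)$. This order is finite even if $\Sha(E/\BQ)$ is not. The second is a determinant $\Delta(k)\in\BQ_p^\times$, defined in \eqref{Delta} from the Selmer complex of $E$ over $F$ and a basis of $E(\BQ)/E(\BQ)_\tor$. No $L$-function enters the definition of either number. For $x\in\BQ_p^\times=p^\BZ\times\mu_{p-1}\times(1+p\BZ_p)$, let $\langle x\rangle$ be the last component.

\begin{thm}\label{main}
Let $E/\BQ$ be a CM elliptic curve of rank $r\geq2$, and let $p\geq5$ be a good ordinary prime satisfying {\rm(H)}.
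\begin{enumerate}
\item[(i)] There are admissible fields of every level $n\geq1$.
\item[(ii)] For every admissible field $F$ of level $n$,
$$\langle q_p\rangle^{p-1}\equiv\left\langle\frac{b(F)}{\Delta(F)}\right\rangle\left\langle\frac{b(F')}{\Delta(F')}\right\rangle^{-p}\pmod{p^{2n}}.$$
\end{enumerate}
Moreover $q_p$ has the same valuation as $|\Sha(E/\BQ)[p^\infty]|$. Hence these algebraic data determine $q_p$ up to a $(p-1)$-th root of unity.
\end{thm}

\s{\em Remark}. In analytic rank at most one, the $p$-adic formula follows from the complex one, by interpolation or by the $p$-adic Gross--Zagier formula \cite{PR87}. For the complex formula for CM curves see \cite{Rubin,BF} in rank zero and \cite{PR87,Kob,LLT} in rank one. A proof for all elliptic curves over $\BQ$ of analytic rank at most one is announced in \cite{OA}, which we do not use. In rank at least two, the formula is known up to an unspecified unit, by Rubin \cite{Rubin}, Perrin-Riou \cite{PR84} and Schneider \cite{Sch}. For the curves $y^2=x^3-Dx$ of rank two, Calonge Fabregat \cite{Cal} conjectures that $q_p$ is rational and, under further hypotheses, finds its class modulo squares. Every element of $1+p\BZ_p$ is a square, so that result and Theorem \ref{main} concern complementary parts of $q_p$.

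\medskip
Up to a root of unity, the conjecture of Mazur, Tate and Teitelbaum now becomes a congruence between orders of Tate--Shafarevich groups.

\begin{thm}\label{equiv}
Keep the hypotheses of Theorem \ref{main}, and suppose that $\Sha(E/\BQ)$ is finite. The following are equivalent.
\begin{enumerate}
\item[(i)] $q_p=\zeta\cdot\CA(\BQ)$ for some $\zeta\in\mu_{p-1}$.
\item[(ii)] Every admissible field $F$, of any level $n$, satisfies
\begin{equation}\label{frob}
\left\langle\frac{\CA(F)}{\Delta(F)}\right\rangle\equiv\left\langle\frac{\CA(F')}{\Delta(F')}\right\rangle^{p}\pmod{p^{2n}}.
\end{equation}
\item[(iii)] The congruence \eqref{frob} holds for some admissible fields of arbitrarily large level.
\end{enumerate}
In particular this applies to a congruent number curve $y^2=x^3-m^2x$ of rank $r\geq 2$ with finite $\Sha$, at every prime $p\equiv1\pmod4$ such that $p\nmid m$ and $c_r$ is a unit.
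\end{thm}
\begin{proof}
For $k\subset F$ the group $\Sha(E/k)$ is finite. Its prime-to-$p$ part is finite by Proposition \ref{bsd}. Its $p$-part is finite because the same proposition's proof shows that $\Res_{k/\BQ}E$ is isogenous to the product of $E$ and an abelian variety with finite $\Sha$. As $[k:\BQ]$ is a power of $p$, we have $\langle\CA(k)\rangle=\langle b(k)\CA(\BQ)\rangle$. By Theorem \ref{main}(ii), the ratio of the two sides of \eqref{frob} is therefore congruent to $\langle q_p/\CA(\BQ)\rangle^{p-1}$ modulo $p^{2n}$. The number $q_p/\CA(\BQ)$ is a unit, and $1+p\BZ_p$ is torsion free. With Theorem \ref{main}(i) this gives the equivalence.

For a congruent number curve, $4$ divides $|E(\BF_p)|$, so the Hasse bound gives $p\nmid|E(\BF_p)|$. Thus (H) holds.
\end{proof}

These results fall short of the conjecture itself. We prove neither \eqref{frob} nor the finiteness of $\Sha(E/\BQ)$ in rank at least two, and the root of unity remains undetermined.

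The proof of Theorem \ref{main} has four ingredients.
\begin{enumerate}
\item The main conjecture over $F$. It produces one unit $v\in\BZ_p[G]^\times$ whose augmentation gives $q_p$ and whose other character values give the numbers $L(E,\chi,1)$. We deduce it from theorems of Rubin and Kato by comparing Weierstrass degrees, as Greenberg and Vatsal \cite{GV} do for congruent curves.
\item A choice of $\ell_1,\ell_2$ for which the tame height pairing of Mazur and Tate \cite{MT} is non-degenerate modulo $p$ in every direction. Primes satisfying (A1) are used in a similar way by Mazur and Rubin \cite{MR} and by Kriz and Nordentoft \cite{KN}.
\item The full BSD formula in rank zero for CM modular abelian varieties, due to Burungale and Flach \cite{BF}. We need it at all primes other than $p$.
\item A congruence between two norms of $v$, which comes from the group logarithm of Taylor and Oliver \cite{Taylor,Oliver}. It is the mechanism behind Taylor's theorem that non-cyclic $p$-groups have large Swan subgroups.
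\end{enumerate}
Burns and Flach \cite{BuF} showed that leading term conjectures impose conditions on Galois module structure. The implication (iii) $\Rightarrow$ (i) of Theorem \ref{equiv} is a converse of this kind.

\s{\bf Notations}. Let $K$ be the CM field, in which $p$ splits. Put $T=T_pE$ and $V=E[p]$, and write $e$ for the Weil pairing. The ordinary filtration at $p$ is $0\to T^+\to T\to T^-\to0$, and likewise for $V$. Over $K$ the module $V$ is the sum of two distinct characters, which complex conjugation exchanges. So $V$ is absolutely irreducible, $[\BQ(V):\BQ]$ is prime to $p$, and the elements of $G_\BQ\setminus G_K$ have trace zero on $V$. All bad primes are additive. Hence the Tamagawa numbers over $\BQ$ and $|E(\BQ)_\tor|$ are prime to $p$. Put $\Sel=\Sel_p(E/\BQ)$ and $s=\dim_{\BF_p}\Sel\geq r$.

Let $\BQ_\infty$ be the cyclotomic $\BZ_p$-extension, $\gamma$ the generator of its Galois group with cyclotomic character $1+p$, and $X=\gamma-1$. We normalize $L_p$ by the N\'eron period $\Omega=\int_{E(\BR)}|\omega|$. Let $P_1,\dots,P_r$ be a basis of $E(\BQ)$ modulo torsion. The regulator $R_p$ is the determinant, in this basis, of the height pairing of \cite[\S11.1]{Nek} attached to the logarithm of the cyclotomic character. Up to sign this is the canonical pairing of Schneider and Mazur--Tate \cite[\S11.3]{Nek}. Signs will not matter, since $\langle-1\rangle=1$.

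\section{The Selmer Complex and the $p$-adic $L$-function over $F$}

In this section we assume only (A1) and (A2). Put $\bR=\BZ_p[G][[X]]$, and let $G_\BQ$ act on $\bR$ by the inverse of the tautological character. Let $S$ consist of $\infty$ and the primes dividing $Np\ell_1\ell_2$. For a finite local $\bR$-algebra $R$, let
$$C(R)=\mathrm{Cone}\big(\RG(G_{\BQ,S},T\otimes R)\to\RG(\BQ_p,T^-\otimes R)\big)[-1].$$
This complex is perfect, and its formation commutes with derived base change \cite[Chapters 3 and 4]{Nek}.

Let $w\neq p$ be a prime in $S$. Then $E(\BQ_w)[p]=0$, by (A1) or because the reduction is additive and $p\geq5$. Local duality and the Euler characteristic formula show that $\RG(\BQ_w,V)$ is acyclic. Hence so is $\RG(\BQ_w,T\otimes R)$, and no local condition is needed at $w$. At $p$, the condition $a_p\not\equiv1$ gives $H^0(\BQ_p,V^-)=0$. It also shows that the Kummer image is $H^1(\BQ_p,V^+)$.

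It follows from this and global duality \cite[Chapter 6]{Nek} that $H^1(C(\BF_p))=\Sel$, that $H^2(C(\BF_p))$ is its dual, and that the other cohomology groups vanish. Therefore
$$C(\bR)\simeq\big[\bR^s\xrightarrow{\ A\ }\bR^s\big]\qquad\text{in degrees }1,2,$$
where $A$ has entries in the maximal ideal. For a character $\chi$ of $G$, write $A_\chi(X)$ for the specialization of $A$. The cokernel of $A_1(X)$ is the dual Selmer group of $E$ over $\BQ_\infty$. The cokernel of $A_1(0)$ is the dual of $\Sel_{p^\infty}(E/\BQ)$.

We use two theorems.
\begin{itemize}
\item (Rubin \cite[Theorem 12.3]{Rubin}.) The characteristic ideal of the dual Selmer group of $E$ over $\BQ_\infty$ is generated by $L_p$. Thus $\det A_1(X)$ and $L_p(X)$ differ by a unit.
\item (Kato \cite[Theorem 17.4]{Kato}.) Let $g$ be a newform that is ordinary at $p$, of level prime to $p$. Its cyclotomic dual Selmer group is torsion. After $p$ is inverted, the characteristic ideal of this group divides the $p$-adic $L$-function of $g$.
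\end{itemize}

The corank of $A_1(0)$ is the $\BZ_p$-corank $r'\geq r$ of $\Sel_{p^\infty}(E/\BQ)$, and $X^{r'}$ divides $\det A_1(X)$. Since $c_r\neq0$, Rubin's theorem gives $r'=r$. So $\Sha(E/\BQ)[p^\infty]$ is finite, and $H^1(C(\BZ_p))=E(\BQ)\otimes\BZ_p$. Duality gives a surjection
$$H^2(C(\BZ_p))\longrightarrow\Hom(E(\BQ),\BZ_p),$$
whose kernel has order $|\Sha(E/\BQ)[p^\infty]|$.

We now choose bases of the two copies of $\bR^s$ according to their specializations at $\chi=1$, $X=0$. In degree one, the first $r$ vectors specialize to $P_1,\dots,P_r$. In degree two, the first $r$ vectors map to the dual basis of $\Hom(E(\BQ),\BZ_p)$, and the others map to zero. Then
$$A_1(0)=\begin{pmatrix}0&0\\0&D\end{pmatrix},\qquad \det D\in|\Sha(E/\BQ)[p^\infty]|\cdot\BZ_p^\times .$$
The height pairing is by definition the Bockstein map of this complex followed by duality. So the upper left block of $A_1'(0)$ is the height matrix divided by $\pm\log_p(1+p)$, and
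\begin{equation}\label{lead}
\det A_1(X)=\pm\det D\cdot\frac{R_p}{\log_p(1+p)^r}\,X^r+O(X^{r+1}).
\end{equation}
In particular $R_p\neq0$.

Let $B\in M_s(\BZ_p[G])$ be the value of $A$ at $X=0$. It is the differential of the Selmer complex of $E$ over $F$. For $k\subset F$ define
\begin{equation}\label{Delta}
\Delta(k)=\det D\cdot\prod_{\chi\neq1}\chi(\det B),
\end{equation}
where $\chi$ runs over the non-trivial characters of $\Gal(k/\BQ)$. The number $\Delta(k)$ depends on the bases. Our proof applies to every choice as above, so the right side of Theorem \ref{main}(ii) does not depend on them modulo $p^{2n}$.

We turn to the analytic side. Let $[x]$ be the even modular symbol of $E$ divided by $\Omega$, so that $[0]=L(E,1)/\Omega$. It is $p$-integral because $V$ is irreducible and $p\nmid2N$ \cite[\S3]{GV}. Put
$$\theta=\sum_{a\in(\BZ/\ell_1\ell_2)^\times}\Big[\frac a{\ell_1\ell_2}\Big]\sigma_a\in\BZ_p[G],\qquad\lambda_\chi=\frac{\tau(\chi)L(E,\ov\chi,1)}{\Omega},$$
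where $\tau(\chi)$ is the Gauss sum of the primitive character. Birch's formula and the Hecke relations \cite{MT}, together with (A2), give
\begin{equation}\label{birch}
\chi(\theta)=\lambda_\chi\prod_{i:\ \chi\text{ unramified at }\ell_i}(a_{\ell_i}-2).
\end{equation}
By (A1), the integer $\varepsilon=(a_{\ell_1}-2)(a_{\ell_2}-2)$ is prime to $p$.

Let $\msl\in\bR$ be the image of the measure of tame level $\ell_1\ell_2$ constructed in \cite[Chapter I]{MTT}. It satisfies
\begin{equation}\label{interp}
\msl(0)=(1-\alpha^{-1}\sigma_p)(1-\alpha^{-1}\sigma_p^{-1})\,\theta,\qquad
\msl_1(X)=L_p(X)\prod_{i=1,2}(a_{\ell_i}-\gamma_i-\gamma_i^{-1}),
\end{equation}
where $\gamma_i\in\Gal(\BQ_\infty/\BQ)$ is the Frobenius at $\ell_i$. Let $f$ be the newform of $E$. Up to a unit and a non-zero constant, $\msl_\chi(X)$ is the $p$-adic $L$-function of $f\otimes\ov\chi$.

\begin{prop}\label{unit}
There is a unit $v\in\BZ_p[G]^\times$ such that $\theta=v\cdot\det B$, and whose augmentation is $\pm\varepsilon q_p/\det D$.
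\end{prop}
\begin{proof}
The ring $\BZ_p[G]$ is complete and local. Modulo its maximal ideal, both $\msl$ and $\det A$ become unit multiples of $L_p\bmod p$, by \eqref{interp} and Rubin's theorem. This reduction is non-zero by (H). By Weierstrass preparation, $\msl$ and $\det A$ are unit multiples of distinguished polynomials $Q_1,Q_2\in\BZ_p[G][X]$ of the same degree.

Let $\chi$ be a character of $G$. After $p$ is inverted, the cokernel of $A_\chi(X)$ is the cyclotomic dual Selmer group of $f\otimes\ov\chi$. Kato's theorem therefore shows that $\chi(Q_2)$ divides $\chi(Q_1)$ after $p$ is inverted. Both polynomials are distinguished of the same degree, so they are equal. This holds for every $\chi$, so $Q_1=Q_2$. Thus $\msl=U\det A$ with $U\in\bR^\times$.

Since $\alpha\not\equiv1\pmod p$, the factor in front of $\theta$ in \eqref{interp} is a unit. Let $v$ be $U(0)$ divided by this factor. Then $\theta=v\det B$. Finally, compare the coefficients of $X^r$ in $\msl_1=U_1\det A_1$, using \eqref{lead} and \eqref{interp}. We obtain
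$$\varepsilon c_r=\pm U_1(0)\det D\cdot\frac{R_p}{\log_p(1+p)^r},$$
which is the assertion about the augmentation.
\end{proof}

\section{Construction of Admissible Fields}

Throughout this section $s\geq2$. Let $G_0$ be the Galois group of the maximal extension of $\BQ$ unramified outside $Np\infty$. Represent the elements of $\Sel$ by cocycles $a\in Z^1(G_0,V)$, chosen linearly. For $a,b\in\Sel$, the class of the cocycle
$$(a\cup b)(\sigma,\tau)=e(a_\sigma,\sigma b_\tau)$$
is locally trivial everywhere. Since $\BZ[1/Np]$ has trivial class group, this class vanishes in $H^2(G_0,\mu_p)$. Choose continuous cochains $c_{a,b}$, bilinear in $(a,b)$, with $dc_{a,b}=a\cup b$. We write $\mu_p$ additively, and identify it with $\BF_p$ over $\BQ(\mu_p)$.

Put $L_0=\BQ(\mu_{p^n},\ w^{1/p}:w\mid Np)$. By Kummer theory, every cocycle in $Z^1(G_0,\mu_p)$ vanishes on $G_{L_0}$. If $\sigma\in G_{L_0}$ and $\sigma-1$ is invertible on $V$, define a bilinear form on $\Sel$ by
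$$M_\sigma(a,b)=c_{a,b}(\sigma)-e\big((\sigma-1)^{-1}a_\sigma,\ b_\sigma\big).$$

\begin{lem}\label{forms}
Let $L\supset L_0$ be a field obtained from $\BQ(\mu_p)$ by a finite tower of cyclic $p$-extensions, each member of which is Galois over $\BQ$. Then every symmetric bilinear form on $\Sel$ equals $M_\sigma$ for some $\sigma\in G_L$ such that $\sigma-1$ is invertible on $V$.
\end{lem}
\begin{proof}
We first show that $M_\sigma$ is symmetric. The cochain $g(\sigma)=e(a_\sigma,b_\sigma)$ satisfies $dg=b\cup a-a\cup b$. So $c_{a,b}-c_{b,a}+g$ is a cocycle, and it vanishes at $\sigma$. Write $a_\sigma=(\sigma-1)x$ and $b_\sigma=(\sigma-1)y$. Then
$$M_\sigma(a,b)-M_\sigma(b,a)=-e\big((\sigma-1)x,(\sigma-1)y\big)-e\big(x,(\sigma-1)y\big)+e\big(y,(\sigma-1)x\big).$$
This is zero, because $e$ is alternating and $e(\sigma x,\sigma y)=e(x,y)$.

The field $K$ is not contained in $\BQ(\mu_p)$, and $[L:\BQ(\mu_p)]$ is odd. So there is $\sigma_0\in G_L\setminus G_K$. It has trace $0$ and determinant $1$ on $V$, so $\sigma_0-1$ is invertible.

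Next, the homomorphism
$$G_{\BQ(V)}\to\Hom(\Sel,V),\qquad\sigma\mapsto(a\mapsto a_\sigma),$$
is surjective, since $V$ is absolutely irreducible and $p\nmid[\BQ(V):\BQ]$. Its restriction to $G_{L(V)}$ is also surjective. Indeed, the cokernel of the restriction is a sum of copies of $V$. It is also a $G_\BQ$-equivariant quotient of $\Gal(L(V)/\BQ(V))$, which has a $G_\BQ$-stable filtration with cyclic quotients. Hence the cokernel is zero.

Let $\xi,\xi'\in G_{L(V)}$, and let $\tau$ be their commutator. Then $a_\tau=0$ for all $a$. The identity $dc_{a,b}=a\cup b$ gives
$$M_{\tau\sigma}(a,b)-M_\sigma(a,b)=c_{a,b}(\tau)=-e(a_\xi,b_{\xi'})-e(b_\xi,a_{\xi'}).$$
Let $u,u'\in V$ satisfy $e(u,u')=1$, and let $\phi,\phi'$ be linear forms on $\Sel$. By surjectivity we can arrange that $a_\xi=\phi(a)u$ and $a_{\xi'}=\phi'(a)u'$ for all $a$. The right side is then $-\phi(a)\phi'(b)-\phi(b)\phi'(a)$. Such forms span all symmetric forms. Multiplying $\sigma_0$ by a suitable product of commutators proves the lemma.
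\end{proof}

Identify $\Sel$ with $\BF_{p^s}$. Since $s\geq2$, we can choose $\beta_1,\beta_2\in\BF_{p^s}$ linearly independent over $\BF_p$. Put $M_i(a,b)=\mathrm{Tr}(\beta_iab)$. Then
\begin{equation}\label{pencil}
x_1M_1+x_2M_2\ \text{ is non-degenerate for every }(x_1,x_2)\in\BF_p^2\setminus\{0\}.
\end{equation}

Apply Lemma \ref{forms} with $L=L_0$ to find $\sigma_1$ with $M_{\sigma_1}=M_1$. Take a finite Galois extension containing $L$ through which $V$ and all our cochains factor. By the Chebotarev theorem, choose a prime $\ell_1\nmid Np$, and a place above it, with Frobenius $\sigma_1$ in this extension. Repeat with $L=L_0F_1(\ell_1^{1/p^n})$ and $M_2$ to obtain $\sigma_2$ and $\ell_2\ne\ell_1$.

By construction $\ell_i\equiv1\pmod{p^n}$, and (A1) and (A2) hold. In addition, every prime $w\mid Np$ is a $p$-th power modulo $\ell_1$ and modulo $\ell_2$.

\begin{prop}\label{exist}
The field $F=F_1F_2$ just constructed is admissible.
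\end{prop}
\begin{proof}
Let $\chi\neq1$. By Proposition \ref{unit} and \eqref{birch}, it suffices to show that $\chi(\det B)\neq0$.

Let $\zeta$ generate $\chi(G)$. Put $\CO=\BZ_p[\zeta]$ and $R=\CO/(\zeta-1)^2=\BF_p[\epsilon]$, where $\epsilon$ is the class of $\zeta-1$. The entries of $B$ lie in the maximal ideal, so $\chi(B)=(\zeta-1)B_1$ with $B_1\in M_s(\CO)$. The kernel of $B_1$ modulo $\zeta-1$ is the image of
$$H^1(C(R))\to H^1(C(\BF_p))=\Sel.$$
We show that this image is zero.

The group $G_\BQ$ acts on $R$ through $1+\epsilon\eta$, for a non-zero homomorphism $\eta:G\to\BF_p$. Write $\eta=x_1\eta_1+x_2\eta_2$, where $\eta_i$ is a fixed non-zero homomorphism $\Gal(F_i/\BQ)\to\BF_p$. Suppose that $a\in\Sel$ lifts to a cocycle $a+\epsilon a'$ satisfying the local condition at $p$. Then $da'=-\eta\cup a$. So for every $b\in\Sel$ the cochain
$$\omega=a'\cup b-\eta\cup c_{a,b}$$
is a $2$-cocycle with values in $\mu_p$, unramified outside $S$. We compute its local invariants. The real place contributes nothing, since $p$ is odd.

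Let $w\mid Np$. Then $\eta$ vanishes on $G_{\BQ_w}$, so $\omega=a'\cup b$ locally. If $w\neq p$, the invariant is zero because $H^1(\BQ_w,V)=0$. If $w=p$, it is zero because both classes come from the isotropic line $V^+$.

Let $w=\ell_i$. The local cohomology of $T\otimes R$ vanishes. So locally $a=dx$ and $a'=dx'+\eta\cup x$ for some $x,x'\in V$. Hence
$$\omega=d(x'\cup b)-\eta\cup z,\qquad z=c_{a,b}-x\cup b.$$
Here $z$ is an unramified cocycle, and its value at Frobenius is $M_{\sigma_i}(a,b)=M_i(a,b)$. By (A2), $\eta$ restricts to $x_i\eta_i$, and $\eta_i$ is ramified at $\ell_i$. Local duality gives
$$\inv_{\ell_i}(\omega)=\kappa_ix_iM_i(a,b),$$
with a constant $\kappa_i\in\BF_p^\times$ independent of $a$ and $b$.

The sum of the invariants is zero. So $\kappa_1x_1M_1(a,b)+\kappa_2x_2M_2(a,b)=0$ for all $b$, and \eqref{pencil} forces $a=0$. Thus $B_1$ is invertible.
\end{proof}

\section{The BSD Formula for Twists and a Norm Congruence}

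Let $F$ be admissible. By Proposition \ref{unit} and \eqref{birch}, the numbers $\Delta(k)$ are non-zero. We use the following theorem of Burungale and Flach \cite[\S1]{BF}. Let $g$ be a CM newform of weight two and any character, with $L(A_g,1)\neq0$. Then $A_g(\BQ)$ and $\Sha(A_g/\BQ)$ are finite, and the full BSD formula holds for $A_g$.

\begin{prop}\label{bsd}
For $k\subset F$, the number $h(k)$ is finite, and
$$\prod_{\chi\neq1}\lambda_\chi\in p^\BZ\cdot b(k),$$
where $\chi$ runs over the non-trivial characters of $\Gal(k/\BQ)$.
\end{prop}
\begin{proof}
Put $d=[k:\BQ]$ and $W=\Res_{k/\BQ}E$. Let $W_0$ be the kernel of the trace $W\to E$. It is an abelian variety, isogenous to a product of varieties $A_{f\otimes\chi}$, one for each Galois orbit of non-trivial characters. By (A3) and the theorem just quoted, each factor has finite Mordell--Weil and Tate--Shafarevich groups and satisfies the BSD formula. The same then holds for $W_0$, by isogeny invariance \cite[Theorem I.7.3]{ADT}.

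The natural isogeny $E\times W_0\to W$ has degree a power of $p$. It and its dual identify the prime-to-$p$ parts of the Tate--Shafarevich groups, component groups and rational torsion groups. It changes the real period by a power of $p$. In particular $h(k)$ is the order of the prime-to-$p$ part of $\Sha(W_0/\BQ)$.

The arithmetic invariants of $W$ are those of $E/k$ \cite{Milne}. The field $k$ is totally real and is ramified only at good primes. So the N\'eron differential of $E$ stays minimal over $k$, and the real period of $W$ is $\Omega^d/\sqrt{d_k}$, where $d_k$ is the discriminant of $k$. The BSD formula for $W_0$ now gives
$$\frac{\sqrt{d_k}\,L(W_0,1)}{\Omega^{d-1}}\in p^\BZ\cdot b(k).$$
Pairing $\chi$ with $\ov\chi$ in the conductor--discriminant formula gives $\prod_{\chi\neq1}\tau(\chi)=\sqrt{d_k}$. So the left side equals $\prod_{\chi\neq1}\lambda_\chi$.
\end{proof}

For $u\in\BZ_p[G]^\times$ and $k\subset F$, put $N_k(u)=\prod_\chi\chi(u)\in\BZ_p^\times$, the product being over all characters of $\Gal(k/\BQ)$.

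\begin{lem}\label{norm}
For every $u\in\BZ_p[G]^\times$ we have $\langle N_F(u)\rangle\equiv\langle N_{F'}(u)\rangle^p\pmod{p^{2n}}$.
\end{lem}
\begin{proof}
Let $\varphi$ be the $\BZ_p$-algebra endomorphism of $\BZ_p[G]$ sending $g$ to $g^p$. It lifts the Frobenius, so $u^p/\varphi(u)\in1+p\BZ_p[G]$. Hence $y=\log(u^p/\varphi(u))$ lies in $p\BZ_p[G]$. The sum $\sum_\chi\chi(y)$ is $|G|=p^{2n}$ times the coefficient of the identity in $y$. So it lies in $p^{2n+1}\BZ_p$.

On the other hand, $\chi\circ\varphi=\chi^p$. As $\chi$ runs over the characters of $G$, the character $\chi^p$ runs $p^2$ times over those of $G/G[p]=\Gal(F'/\BQ)$. Therefore
$$\sum_\chi\chi(y)=p\log_pN_F(u)-p^2\log_pN_{F'}(u).$$
Dividing by $p$ and exponentiating proves the lemma.
\end{proof}

It is essential that $G$ is not cyclic. For a cyclic group the same argument gives a congruence with exponent $1$ in place of $p$, and $q_p$ would cancel from the computation below.

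\section{Proof of Main Theorem \ref{main}}

Since $s\geq r\geq2$, part (i) is Proposition \ref{exist}.

Let $F$ be any admissible field of level $n$, and let $v$ be the unit of Proposition \ref{unit}. Its augmentation $\pm\varepsilon q_p/\det D$ is a unit. So $q_p$ has the valuation of $\det D$, which is that of $|\Sha(E/\BQ)[p^\infty]|$.

For $\chi\neq1$ we have $\chi(v)=\chi(\theta)/\chi(\det B)$. For each $i$, exactly $p^n$ characters of $G$ are unramified at $\ell_i$, counting the trivial one. Exactly $p^{n-1}$ of these factor through $\Gal(F'/\BQ)$. Hence \eqref{Delta}, \eqref{birch} and Proposition \ref{bsd} give
$$\langle N_F(v)\rangle=\langle q_p\rangle\,\langle\varepsilon\rangle^{p^n}\left\langle\frac{b(F)}{\Delta(F)}\right\rangle,\qquad
\langle N_{F'}(v)\rangle=\langle q_p\rangle\,\langle\varepsilon\rangle^{p^{n-1}}\left\langle\frac{b(F')}{\Delta(F')}\right\rangle .$$
Apply Lemma \ref{norm} to $v$. The powers of $\varepsilon$ cancel, and we obtain
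$$\langle q_p\rangle\left\langle\frac{b(F)}{\Delta(F)}\right\rangle\equiv\langle q_p\rangle^p\left\langle\frac{b(F')}{\Delta(F')}\right\rangle^p\pmod{p^{2n}}.$$
This is part (ii).

Raising to the power $p-1$ is an automorphism of $1+p\BZ_p$. Letting $n$ tend to infinity therefore determines $\langle q_p\rangle$. Together with the valuation, this determines $q_p$ up to an element of $\mu_{p-1}$, and Theorem \ref{main} is proved. \qed

\end{document}
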